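\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\pcal}{\mathcal{P}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\wt}{\widetilde}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\per}{\operatorname{per}}
\renewcommand{\phi}{\varphi}

\newtheorem{theo}{{\sc Theorem}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\title[Zeros of random polynomials via Cauchy's formula]
{Equidistribution of zeros of random polynomials via Cauchy's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shiffman and Zelditch proved that the zeros of a Gaussian random polynomial of
degree $N$, orthonormalized on an analytic Jordan curve, become distributed
according to the equilibrium measure of the curve, almost surely, and in
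expectation with error $O(1/N)$. We deduce both statements from three
applications of Cauchy's integral formula. No asymptotics of orthogonal
polynomials are used, and the weight need not be analytic. The same method
recovers the universal scaling limit of the correlations, and shows that for
area measure the true error is of order $(\log N)/N$.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Hammersley \cite{H}, a polynomial of high degree with
independent standard complex Gaussian coefficients has most of its zeros near
the unit circle. Shiffman and Zelditch \cite{SZ} observed that the circle
appears because the monomials are orthogonal on it, and they extended the
theorem, with a sharp error term, to every analytic Jordan curve. The purpose
of this note is to give a short and elementary proof of their result.

Let $\Omega\subset\C$ be the interior of a regular analytic Jordan curve
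$\Gamma$, and let $\nu$ be the equilibrium measure of $\overline\Omega$. A
weight $\rho>0$ on $\Gamma$ defines the inner product
\begin{equation}\label{bdry}
\langle p,q\rangle=\int_\Gamma p\,\bar q\,\rho\,|dz|
\end{equation}
on the space $\pcal_N$ of polynomials of degree at most $N$. We take an
orthonormal basis $P_0,\dots,P_N$ and independent standard complex Gaussians
$a_0,\dots,a_N$, and we put
$$f_N=\sum_{j=0}^N a_jP_j\,,\qquad Z_N=\sum_{f_N(z)=0}\delta_z\,,\qquad
\wt Z_N=\frac1N Z_N\,,$$
counting zeros with multiplicity. Almost surely $\deg f_N=N$, so that $\wt Z_N$
is a probability measure. We write $(\mu,\phi)=\int\phi\,d\mu$, and
$\dcal(\C)$ for the smooth functions of compact support.

\begin{theo}\label{main}
Suppose that $\rho$ and $1/\rho$ are integrable on $\Gamma$. For every
$\phi\in\dcal(\C)$ there is a constant $C_\phi$ such that
\begin{equation}\label{L2}
\E\,\big|(\wt Z_N-\nu,\phi)\big|^2\le C_\phi^2/N^2\qquad(N\ge1)\,.
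\end{equation}
Consequently:
\begin{enumerate}
\item[\rm i)] $\E\,\wt Z_N=\nu+O(1/N)$, that is,
$|\E(\wt Z_N,\phi)-(\nu,\phi)|\le C_\phi/N$;
\item[\rm ii)] whatever the joint law of $f_1,f_2,\dots$, almost surely
$(\wt Z_N,\phi)\to(\nu,\phi)$ for all bounded continuous $\phi$.
\end{enumerate}
\end{theo}

For positive analytic $\rho$, part (i) is the main theorem of \cite{SZ}
(Theorem~1 there) and part (ii) is the boundary case of their Theorem~3.

The proof rests on one estimate. Let $g$ be the Green function of the exterior
of $\Gamma$ with pole at infinity, extended by zero, and let
$M_N(z)^2=\E|f_N(z)|^2$. We show that for large $N$,
\begin{equation}\label{key}
c\ \le\ e^{-Ng(z)}M_N(z)\ \le\ \frac{C\,e^{g(z)}}{\dist(z,\Gamma)}
\qquad(z\notin\Gamma)\,,
\end{equation}
with $c,C>0$ independent of $N$ and $z$. The upper bound blows up on $\Gamma$,
but its logarithm is locally integrable, and nothing more is needed. The whole
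proof of Theorem~\ref{main} is contained in \S\ref{s-kernel} and
\S\S\ref{s-zero}--\ref{s-bdry}.

The rest of the note treats two companion results of \cite{SZ} by the same
means. The first concerns the inner product
\begin{equation}\label{area}
\langle p,q\rangle=\int_\Omega p\,\bar q\,dA\,,
\end{equation}
where $dA$ is area measure.

\begin{theo}\label{interior}
For the inner product \eqref{area} and every $\phi\in\dcal(\C)$,
$$\E\,\Big|(\wt Z_N-\nu,\phi)+\frac{\log N}{4\pi N}\int_\Omega\Delta\phi\,dA
\Big|^2=O(1/N^2)\,.$$
In particular $\wt Z_N\to\nu$ almost surely, as in Theorem~\ref{main}(ii).
\end{theo}

Thus the error $O(1/N)$ stated for this ensemble in \cite[Theorem~2]{SZ} has to
be replaced by $O((\log N)/N)$.

The second concerns the correlations of zeros on the scale $1/N$. Fix
$z_0\in\Gamma$, and let $\Phi$ map the exterior of $\Gamma$ conformally onto the
exterior of the unit circle, with $\Phi(\infty)=\infty$ and $\Phi(z_0)=1$. Let
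$K^{\ell N}$ be the $\ell$-point intensity of the zeros of $f_N$ divided by the
product of the one-point intensities, written in the coordinate
$\zeta=N(\Phi(z)-1)$.

\begin{theo}\label{corthm}
For the inner product \eqref{bdry} with $\rho$ positive and Lipschitz,
$K^{\ell N}(\zeta_1,\dots,\zeta_\ell)$ converges at distinct points $\zeta_j$
to a limit that does not depend on $\Omega$, $\rho$ or $z_0$.
\end{theo}

For analytic $\rho$ this is the boundary case of \cite[Theorem~4]{SZ}.

We close with a comparison to earlier work. The proof of (i) in \cite{SZ} uses
Szeg\H{o}'s strong asymptotics for the orthonormal polynomials \cite{Sz}, the
convergence and positivity of the Szeg\H{o} kernel inside $\Omega$, and a
reduction to the circle, where the zero density is computed and estimated
explicitly. None of these steps is needed here. Bloom \cite{Bl} and
Bloom--Shiffman \cite{BS} avoided strong asymptotics by comparing $M_N$ with an
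extremal function. This gives convergence for very general measures, but no
rate. Marinescu and Vu \cite{MV} made the comparison quantitative and obtained
the error $O((\log N)/N)$, in any dimension. These authors estimate
$\log M_N-Ng$ in the supremum norm, and that norm is of order $\log N$ already
for the unit circle. Our proof follows their approach, but estimates the same
function in $L^1_{\rm loc}$, where it stays bounded. For non-Gaussian
coefficients see \cite{PR,Da}.

The individual devices are classical. Dividing a polynomial by a power of
$\Phi$, and using a Faber polynomial as a trial function, are the standard ways
to bound extremal polynomials from the two sides; see \cite{Fa,Sz,W} and, for
a recent use, \cite{BEZ}. Lemma~\ref{split} is the argument of \cite{EK} and
\cite[Lemma~3.3]{SZ1}. Our contribution is the observation that the crude bound
\eqref{key} already gives the sharp rate. The kernel limit behind
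Theorem~\ref{corthm} is due to \cite{SZ}, and Levin and Lubinsky \cite{LL}
proved it for much more general measures. The passage from kernels to
correlations follows \cite{BSZ,SZ}.

\section{Bounds for the partial Szeg\H{o} kernel}\label{s-kernel}

Throughout, $c$ and $C$ denote positive constants that may change from line to
line and do not depend on $N$, $n$, $z$ or the polynomial $p$.

\subsection{The exterior map and Cauchy's formula}

Since $\Gamma$ is analytic, Schwarz reflection extends $\Psi=\Phi^{-1}$ to a
conformal map of $\{|w|>r_0\}$ for some $r_0<1$. We fix $r_0<r<s<1$ and put
$$\Gamma_t=\Psi(\{|w|=t\})\,,\qquad W=\Psi(\{|w|\ge s\})\supset\C\setminus\Omega
\,,\qquad d(z)=\dist(z,\Gamma)\,.$$
The Green function is $g=\log|\Phi|$ outside $\Omega$ and $g=0$ in $\Omega$.
The equilibrium measure is the image of $d\theta/2\pi$ under $\Psi$, and
$\Delta g=2\pi\nu$ (see \cite{R}).

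Let $\gamma$ be a smooth Jordan curve. Suppose that $h_+$ is holomorphic on and
inside $\gamma$, and that $h_-$ is holomorphic on and outside $\gamma$ with
$h_-(\infty)=0$. The Cauchy integral of $h_++h_-$ over $\gamma$ equals $h_+$
inside and $-h_-$ outside. Hence
\begin{equation}\label{cauchy}
|h_\pm(z)|\le\frac1{2\pi\dist(z,\gamma)}\int_\gamma|h_++h_-|\,|dw|\,,
\end{equation}
for $z$ inside $\gamma$ in the case of $h_+$, and outside in the case of $h_-$.

The {\it Faber polynomial\/} $F_n\in\pcal_n$ is the polynomial part of the
Laurent series of $\Phi^n$ at infinity. Taking $\gamma=\Gamma_r$, $h_+=F_n$ and
$h_-=\Phi^n-F_n$ in \eqref{cauchy}, we get
\begin{equation}\label{faber}
|\Phi^n-F_n|\le Cr^n\qquad\mbox{on }W\,.
\end{equation}

\subsection{The two-sided estimate}

The partial Szeg\H{o} kernel is $S_N(z,w)=\sum_{j=0}^NP_j(z)\overline{P_j(w)}$.
We have $M_N(z)^2=S_N(z,z)$, so by the Cauchy--Schwarz inequality
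\begin{equation}\label{extremal}
M_N(z)=\max_{0\ne p\in\pcal_N}\frac{|p(z)|}{\|p\|}\,.
\end{equation}

\begin{prop}\label{bound}
Under the hypothesis of Theorem~\ref{main}, there is an $N_0$ such that
\eqref{key} holds for all $N\ge N_0$.
\end{prop}

\begin{proof}
{\it Upper bound.} Let $p\in\pcal_N$. Since $1/\rho$ is integrable,
$\int_\Gamma|p|\,|dw|\le C\|p\|$. We apply \eqref{cauchy} on $\Gamma$, once with
$(h_+,h_-)=(p,0)$ and once with $(h_+,h_-)=(0,\,p/\Phi^{N+1})$. As $|\Phi|=1$ on
$\Gamma$, we obtain, on both sides of the curve,
$$|p(z)|\,e^{-(N+1)g(z)}\le C\|p\|/d(z)\,.$$

{\it Lower bound.} For $z\in\Omega$, take $p=1$ in \eqref{extremal}. For
$z\notin\overline\Omega$, take $p=F_N$, with $N$ so large that the right side
of \eqref{faber} is at most $\frac12$. Then $|F_N|\le\frac32$ on $\Gamma$ and
$|F_N(z)|\ge\frac12|\Phi(z)|^N$, so $M_N(z)\ge e^{Ng(z)}/(3\|1\|)$.
\end{proof}

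\section{Proof of the equidistribution theorems}

\subsection{Zeros and potentials}\label{s-zero}

The following lemma holds for either inner product. We put
$u_N=\log M_N-Ng$.

\begin{lem}\label{split}
For $\phi\in\dcal(\C)$,
$$(Z_N-N\nu,\phi)=\frac1{2\pi}\int u_N\,\Delta\phi\,dA+Y_N\,,$$
where $\E|Y_N|^2$ is bounded independently of $N$.
\end{lem}

\begin{proof}
Write $f_N=M_N\,\xi$. Since $\Delta\log|f_N|=2\pi Z_N$ and $\Delta g=2\pi\nu$,
the identity holds with $Y_N=\frac1{2\pi}\int\log|\xi|\,\Delta\phi\,dA$. For
each $z$, the variable $\xi(z)$ is a standard complex Gaussian. By
Cauchy--Schwarz and Fubini, therefore,
$$\E|Y_N|^2\le\Big(\frac1{2\pi}\int|\Delta\phi|\,dA\Big)^2\,
\E\big(\log|a_0|\big)^2<\infty\,.\qedhere$$
\end{proof}

\subsection{The boundary case}\label{s-bdry}

We prove Theorem~\ref{main}. By Proposition~\ref{bound},
$$|u_N|\le C+g+|\log d|\qquad(N\ge N_0)\,.$$
The right side is locally integrable, because the set $\{d<t\}$ has area $O(t)$
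as $t\to0$. So Lemma~\ref{split} gives \eqref{L2} for $N\ge N_0$. For $N<N_0$
it is enough to note that $|(\wt Z_N-\nu,\phi)|\le2\sup|\phi|$.

Part (i) follows from \eqref{L2} by Cauchy--Schwarz. Also by \eqref{L2}, the
series $\sum_N|(\wt Z_N-\nu,\phi)|^2$ has finite expectation, so its terms tend
to zero almost surely. We let $\phi$ run over a countable subset of $\dcal(\C)$
that is uniformly dense in the continuous functions of compact support. Since
$\wt Z_N$ and $\nu$ are probability measures, (ii) follows. \qed

\subsection{The interior case}

We prove Theorem~\ref{interior}; norms now refer to \eqref{area}. We claim that
\eqref{key} remains true in $\Omega$, and that it holds outside
$\overline\Omega$ with $M_N/\sqrt N$ in place of $M_N$.

In $\Omega$, the lower bound comes from $p=1$, and the upper bound from the
mean value inequality $|p(z)|^2\le\|p\|^2/(\pi d(z)^2)$.

For the exterior upper bound, let $p\in\pcal_N$ and expand
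$p(\Psi(w))=\sum_{n\le N}c_nw^n$. The mean $I(t)=\sum|c_n|^2t^{2n}$ of
$|p\circ\Psi|^2$ over $|w|=t$ satisfies $I(t)\ge t^{2N}I(1)$ for $s\le t\le1$.
Hence
$$\|p\|^2\ge c\int_s^1I(t)\,dt\ge c\,I(1)/N\,.$$
Thus $\int_\Gamma|p|\,|dw|\le C\sqrt N\,\|p\|$, and we apply \eqref{cauchy} to
$p/\Phi^{N+1}$ as before.

For the exterior lower bound, \eqref{faber} gives $|F_N|\le C|\Phi|^N$ on $W$.
By the maximum principle, $|F_N|\le Cs^N$ inside $\Gamma_s$. Hence
$\|F_N\|^2\le C\int_s^1t^{2N}dt+Cs^{2N}\le C/N$, while
$|F_N|\ge\frac12|\Phi|^N$ outside $\Omega$ for large $N$. This proves the claim.

It follows that $u_N-\frac12(\log N)\mathbf 1_{\C\setminus\Omega}$ is bounded in
$L^1_{\rm loc}$. Since
$\int_{\C\setminus\Omega}\Delta\phi\,dA=-\int_\Omega\Delta\phi\,dA$,
Lemma~\ref{split} gives the stated estimate. Almost sure convergence follows as
in \S\ref{s-bdry}, because $\sum(\log N)^2/N^2<\infty$. \qed

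\begin{rem}
The logarithm can be seen directly on the unit disk. There
$P_j=\sqrt{(j+1)/\pi}\,z^j$, so the product of the zeros has modulus
$|a_0/a_N|/\sqrt{N+1}$, and $\E(Z_N,\log|z|)=-\frac12\log(N+1)$.
\end{rem}

\section{Correlations of zeros}

We return to \eqref{bdry}, with $\rho$ positive and Lipschitz. Write
$\rho\,|dz|=\omega\,d\nu$, where $\omega=2\pi\rho/|\Phi'|$ is again positive and
Lipschitz. Multiplying $\rho$ by a constant does not affect the zeros, so we
assume that $\omega(z_0)=1$. We put $z_\zeta=\Psi(1+\zeta/N)$.

\subsection{The rescaled kernel}

\begin{prop}\label{limit}
Uniformly for bounded $\eta$ and $\zeta$,
$$\frac1NS_N(z_\eta,z_\zeta)\to G(\eta+\bar\zeta)\,,\qquad\mbox{where }\
G(x)=\int_0^1e^{tx}\,dt\,.$$
\end{prop}

\begin{proof}
Constants may now depend on the bound for $\eta$ and $\zeta$, and $N$ is so
large that $z_\eta,z_\zeta\in W$. Let $\lambda=1+\zeta/N$, so that
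$|\lambda|^n\le C$ for $0\le n\le N+1$, and set
$$D_\zeta=\sum_{n=0}^N\bar\lambda^n\Phi^n\,,\qquad
Q_\zeta=\sum_{n=0}^N\bar\lambda^nF_n\in\pcal_N\,.$$
The powers of $\Phi$ are orthonormal in $L^2(\nu)$, so
$\|D_\zeta\|\le C\sqrt N$. On $\Gamma$ we have
\begin{equation}\label{DQ}
|Q_\zeta-D_\zeta|\le C\,,\qquad |(\omega-1)D_\zeta|\le C\,.
\end{equation}
The first bound follows from \eqref{faber}. The second follows from
$|\omega-1|\le C|1-\Phi|$, $|D_\zeta|\le CN$ and the identity
$(1-\Phi)D_\zeta=1-(\bar\lambda\Phi)^{N+1}+(\bar\lambda-1)\Phi D_\zeta$.

Let $p\in\pcal_N$. Then $p=\sum_{n\le N}c_n\Phi^n$ on $W$, with
$c_n=\int p\,\bar\Phi^n\,d\nu=O(\|p\|)$. The polynomial
$p-\sum_{n=0}^Nc_nF_n$ vanishes at infinity, so it is zero. By \eqref{faber}
and \eqref{DQ},
\begin{align*}
\langle p,S_N(\cdot,z_\zeta)\rangle=p(z_\zeta)
&=\sum_{n=0}^Nc_n\lambda^n+O(\|p\|)\\
&=\int p\,\overline{D_\zeta}\,d\nu+O(\|p\|)
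=\langle p,Q_\zeta\rangle+O(\|p\|)\,.
\end{align*}
Choosing $p=S_N(\cdot,z_\zeta)-Q_\zeta$ gives $\|p\|\le C$, and hence
$\|S_N(\cdot,z_\zeta)-D_\zeta\|\le C$. Using \eqref{DQ} once more, we find
\begin{align*}
S_N(z_\eta,z_\zeta)=\langle S_N(\cdot,z_\zeta),S_N(\cdot,z_\eta)\rangle
&=\int D_\zeta\overline{D_\eta}\,d\nu+O(\sqrt N)\\
&=\sum_{n=0}^N\Big(1+\frac\eta N\Big)^n\Big(1+\frac{\bar\zeta}N\Big)^n
+O(\sqrt N)\,.
\end{align*}
After division by $N$, the last sum is $G(\eta+\bar\zeta)+O(1/N)$, by
comparison with a Riemann sum.
\end{proof}

\subsection{The limiting correlation functions}

We use the Kac--Rice formula in the following form
\cite[Corollary~3.4.2]{HKPV}; see also \cite{BSZ}. Let $h$ be a Gaussian
analytic function, and form the $\ell\times\ell$ matrices
$$\mathbf A=\big(\E\,h(\zeta_i)\overline{h(\zeta_j)}\big),\quad
\mathbf B=\big(\E\,h'(\zeta_i)\overline{h(\zeta_j)}\big),\quad
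\mathbf C=\big(\E\,h'(\zeta_i)\overline{h'(\zeta_j)}\big).$$
Where $\mathbf A$ is invertible, the $\ell$-point intensity of the zeros of $h$
is
\begin{equation}\label{rice}
\per(\mathbf C-\mathbf B\mathbf A^{-1}\mathbf B^*)/\det(\pi\mathbf A)\,,
\end{equation}
where $\per$ denotes the permanent.

To prove Theorem~\ref{corthm}, take $h(\zeta)=f_N(z_\zeta)/\sqrt N$. Its
covariance converges locally uniformly by Proposition~\ref{limit}. Being
holomorphic in $(\eta,\bar\zeta)$, it converges together with its derivatives.
Hence $\mathbf A,\mathbf B,\mathbf C$ converge to the blocks of the Gram matrix,
in $L^2[0,1]$, of the functions $e^{t\zeta_j}$ and $te^{t\zeta_j}$. For distinct
$\zeta_j$ these $2\ell$ functions are linearly independent, so the limits of
$\mathbf A$ and of $\mathbf C-\mathbf B\mathbf A^{-1}\mathbf B^*$ are positive
definite. Thus \eqref{rice} converges to a limit that depends only on the
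$\zeta_j$, and this limit is positive when $\ell=1$. The quotient $K^{\ell N}$
therefore converges to a universal limit. \qed

\begin{rem}
We do not claim Theorem~\ref{corthm} for the inner product \eqref{area}. On the
unit disk the corresponding kernel, divided by $N^2$, tends to
$G'(\eta+\bar\zeta)/\pi$. This is not a multiple of $G(\eta+\bar\zeta)$, the
limit given for that case in \cite{SZ}.
\end{rem}

\end{document}
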